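\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{conv}[thm]{Convention}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\w}{\wedge}

\begin{document}

\title[Taming locally conformally symplectic forms]{A short existence proof for taming locally conformally symplectic forms on complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Apostolov--Dloussky theorem that the complex structure of a compact complex surface with odd first Betti number is tamed by a locally conformally symplectic form. The proof treats all such surfaces at once. It uses no classification of class VII surfaces and no construction of locally conformally K\"ahler metrics.
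\end{abstract}

\maketitle

\section{Introduction}

The parity of the first Betti number decides whether a compact complex surface $S=(M,J)$ is K\"ahler \cite{buchdahl,lamari}. When $b_1(S)$ is odd, there is not even a closed $2$-form which \emph{tames} $J$, that is, whose $(1,1)$-part is positive definite \cite{gauduchon,HL}.

One can relax closedness to the equation $d\omega=\theta\w\omega$, where $\theta$ is a closed $1$-form, the \emph{Lee form}. Taming forms are non-degenerate, so a taming solution is \emph{locally conformally symplectic}. If it has type $(1,1)$, it is a \emph{locally conformally K\"ahler} (lcK) metric. Belgun \cite{B} found that some Inoue surfaces carry no lcK metric. By contrast, Apostolov and Dloussky proved the following.

\begin{thm}[\cite{AD1}]\label{thm:lcs}
If $S=(M,J)$ is a compact complex surface and $b_1(S)$ is odd, then $J$ is tamed by a locally conformally symplectic form.
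\end{thm}

Their proof first solves a twisted Gauduchon equation, by means of a Perron-type theorem and analytic perturbation theory. It then goes through the classification of surfaces. Class VII surfaces whose minimal model has $b_2>0$ are covered by a vanishing lemma. The other cases require the theorem that minimal class VII surfaces with $b_2=0$ are Hopf or Inoue surfaces \cite{bogomolov,LYZ,T1}, a degree computation on Inoue surfaces \cite{T2}, the lcK metrics of \cite{B,GO} on elliptic and Hopf surfaces, and a blow-up construction \cite{tricerri,Vul}. A proof of the global spherical shell conjecture has recently been announced \cite{OpenAI,Li}. Together with \cite{Br1} it would give lcK metrics in the first case, by a much longer argument, and it would leave the other cases as they are.

\vspace{0.2cm}
The proof given here uses none of these results. Fix a positive definite $(1,1)$-form $F$ on $S$. As $b_1(S)$ is odd, an elementary argument (Lemma~\ref{l:alpha}) gives a closed real $1$-form $\alpha$ such that
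\begin{equation}\label{alpha}
F\w dJ\alpha=-F\w F.
\end{equation}
Theorem~\ref{thm:lcs} is therefore a consequence of the next statement.

\begin{thm}\label{thm:ray}
Let $S=(M,J)$ be a compact complex surface with $b_1(S)$ odd, and let $\alpha$ be a closed real $1$-form satisfying \eqref{alpha}. Then, for some $t>0$, there is a $2$-form $\omega$ taming $J$ with $d\omega=t\alpha\w\omega$.
\end{thm}

The idea is as follows. If no $t$ works, the Hahn--Banach theorem produces automorphic plurisubharmonic (psh) functions on the universal cover, for a dense set of weights $t$. These can be taken of constant sign, and the sign has to change between small and large $t$. At the transition there is a positive pluriharmonic function. A Riemann--Roch argument then shows that this value of $t$ works after all.

\vspace{0.2cm}
Several ingredients come from earlier work. Moving along a ray in $H^1_{dR}(S)$, and killing the first cohomology of a flat line bundle by Riemann--Roch, are ideas of \cite{AD1}. The duality argument goes back to Sullivan \cite{sullivan} and Harvey--Lawson \cite{HL}, with twisted versions in \cite{otiman,AD3}. The closest work is \cite{AD3}, which takes Theorem~\ref{thm:lcs} as known and relates bounds for the Lee classes to automorphic psh functions of constant sign. For vanishing after a generic topologically trivial twist, compare \cite{CDP} and \cite[Lemma~6.5]{kuhnel}. The special role of positive automorphic pluriharmonic functions was found in \cite{CT,Br2,AD2}. In particular, Brunella \cite{Br2} characterized blown-up Inoue surfaces by means of them; we do not use his theorem. Our contribution is to obtain existence from a connectedness argument (Proposition~\ref{p:transition}) and a direct vanishing result at the transition weight (Proposition~\ref{p:vanishing}).

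The two theorems are proved in Section~\ref{s:proof}. Section~\ref{s:examples} illustrates the argument on Hopf and Inoue surfaces. The textbook results that we quote are stated in Appendix~\ref{a:tools}.

\section{Existence of taming forms along a ray of Lee classes}\label{s:proof}

In this section $S$ is a compact connected complex surface with $b_1(S)$ odd, $\cK$ is its canonical bundle, and $F$ is a positive definite $(1,1)$-form. On $1$-forms we put $J\beta=i(\beta^{0,1}-\beta^{1,0})$, and on functions $d^c=Jd$. Thus $dd^c=2i\partial\bar\partial$, and $\beta\w J\beta\ge0$ for real $\beta$. We begin with a standard fact (compare \cite{gauduchon} and \cite[Prop.~2.7]{Li}).

\begin{lem}\label{l:alpha}
There is a closed real $1$-form $\alpha$ satisfying \eqref{alpha}. No such form is exact.
\end{lem}

\begin{proof}
The operator $Pf=(F\w dd^cf)/F^2$ on real functions has the principal part of a Laplacian, and hence index zero. By the maximum principle its kernel consists of the constants. Its image contains no non-zero constant, since $Pf\le0$ at a maximum of $f$ and $Pf\ge0$ at a minimum. This proves the second assertion, and shows that $C^\infty(S)=\operatorname{Im}P\oplus\R$. So every class in $H^1_{dR}(S)$ contains a form $\alpha$ with $F\w dJ\alpha=cF^2$ for a constant $c$.

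Suppose that $c=0$ for every class. The $(1,1)$-form $dJ\alpha$ is then primitive, hence anti-self-dual, and
\[
\|dJ\alpha\|^2_{L^2}=-\int_S dJ\alpha\w dJ\alpha=0.
\]
Thus the $J$-invariant space $\{\alpha : d\alpha=dJ\alpha=0\}$ maps onto $H^1_{dR}(S)$. The map is also injective, because $dd^cf=0$ forces $f$ to be constant. This makes $b_1(S)$ even. Hence $c\ne0$ for some class, and we divide $\alpha$ by $-c$.
\end{proof}

From now on $\alpha$ is any closed real $1$-form satisfying \eqref{alpha}.

\begin{conv}\label{convention}
Let $\tilde S$ be the universal cover of $S$. Forms on $S$ are identified with their pull-backs, and we write $\alpha=d\varphi$ on $\tilde S$. Deck transformations act by $\gamma^*\varphi=\varphi+a(\gamma)$, where $a:\pi_1(S)\to\R$ is a non-zero homomorphism. A function, form or current $\eta$ on $\tilde S$ has \emph{weight} $s$ if
\[
\gamma^*\eta=e^{sa(\gamma)}\eta\qquad\text{for all }\gamma\in\pi_1(S).
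\]
Weights add under products, and objects of weight $0$ descend to $S$. The holomorphic functions of weight $s$ are the sections of a flat line bundle $\cL_s$ on $S$. This bundle is smoothly trivialized by $e^{s\varphi}$, so $c_1(\cL_s)=0$. A property holds for \emph{generic} $s$ if it holds outside a closed discrete subset of $\R$.
\end{conv}

\begin{lem}\label{l:generic}
We have $H^0(S,\cL_s)=0$ for all $s>0$. For each holomorphic line bundle $\cN$ on $S$,
\[
H^0(S,\cN\otimes\cL_s)=H^2(S,\cN\otimes\cL_s)=0\qquad\text{for generic }s.
\]
\end{lem}

\begin{proof}
Fix a Hermitian metric $h$ on $\cN$. View a non-zero holomorphic section $\sigma$ of $\cN\otimes\cL_s$ as a section of weight $s$ of the pull-back of $\cN$. Away from its zeros, $dd^c\log|\sigma|_h=\Theta$, where $\Theta$ is a smooth form on $S$ depending only on $h$. The function $\log|\sigma|_h-s\varphi$ descends to $S$. At a maximum point we have $\Theta-s\,dJ\alpha\le0$, so \eqref{alpha} gives
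\[
s\le\max_S\big(-F\w\Theta/F^2\big).
\]
For $\cN=\cO_S$ we can take $\Theta=0$, which proves the first claim.

The bundles $\cL_s$ form a holomorphic family over $s\in\C$. By Theorem~\ref{A:coh}(i), the set of $s\in\C$ with $H^0(S,\cN\otimes\cL_s)\neq0$ is closed and analytic. It omits the large real numbers, so it is discrete. The claim for $H^2$ follows by applying this to $\cK\otimes\cN^{-1}$ and using Serre duality.
\end{proof}

By Riemann--Roch, twisting by $\cL_s$ does not change the Euler characteristic. Hence
\begin{equation}\label{chi}
\chi(\cN)=-h^1(S,\cN\otimes\cL_s)\le0\qquad\text{for generic }s.
\end{equation}
On the other hand $\chi(\cO_S)\ge0$ (Lemma~\ref{A:chi}). It follows that
\begin{equation}\label{chi0}
\chi(\cO_S)=0,\qquad\text{and}\qquad H^1(S,\cL_s)=0\quad\text{for generic }s.
\end{equation}

\begin{lem}\label{l:duality}
Let $t\in\R$ satisfy $H^1(S,\cL_t)=0$. Then either there is a $2$-form $\omega$ taming $J$ with $d\omega=t\alpha\w\omega$, or there is a psh function $v$ of weight $t$ with $dd^cv\ne0$.
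\end{lem}

\begin{proof}
A form $\omega$ on $S$ satisfies $d\omega=t\alpha\w\omega$ exactly when the form $e^{-t\varphi}\omega$, of weight $-t$, is closed. In the Fr\'echet space of smooth real $2$-forms of weight $-t$, the taming forms make up a non-empty open convex cone. Suppose that this cone contains no closed form. The Hahn--Banach theorem gives a continuous functional which is positive on the cone and zero on the closed forms. It can be written $\eta\mapsto\int_ST\w\eta$, where $T\neq0$ is a real current of degree $2$ and weight $t$. The cone is invariant under the addition of real forms of type $(2,0)+(0,2)$. Hence $T$ has type $(1,1)$, and it is positive.

Since $T$ annihilates the closed forms, $T=d\beta$ for a real current $\beta$ of weight $t$ (Theorem~\ref{A:coh}(ii)). The $(0,2)$-part of this equation is $\bar\partial\beta^{0,1}=0$. As $H^1(S,\cL_t)=0$, we have $\beta^{0,1}=\bar\partial f$ for a distribution $f$ of weight $t$. Thus
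\[
T=d(\bar\partial f+\partial\bar f)=dd^c(\operatorname{Im}f),
\]
and $v=\operatorname{Im}f$ is a psh function by Theorem~\ref{A:psh}(i).
\end{proof}

We now examine what happens when the second alternative occurs densely.

\begin{prop}\label{p:transition}
Suppose that non-zero psh functions of weight $t$ exist for a dense set of $t\in(0,\infty)$. Then there is a positive pluriharmonic function $u$ of some weight $t_0>0$, and every psh function of weight $t_0$ is a constant multiple of $u$.
\end{prop}

\begin{proof}
Let $I_+$ (resp.\ $I_-$) be the set of $t>0$ for which there is a non-zero psh function $v\ge0$ (resp.\ $v\le0$) of weight $t$. If $v$ is psh of weight $t$, so is $\max(v,0)$. Hence $I_+\cup I_-$ is dense in $(0,\infty)$.

\smallskip
\emph{The sets $I_\pm$ are closed in $(0,\infty)$.} Let $t_n\in I_\pm$ tend to $t>0$. Normalize the corresponding functions $v_n$ so that $\pm e^{-t_n\varphi}v_nF^2$ are probability measures on $S$. A subsequence of these converges weakly to a probability measure. Along it, $v_n$ converges to a non-zero distribution $v$ of weight $t$ with $\pm v\ge0$ and $dd^cv\ge0$. So $t\in I_\pm$ by Theorem~\ref{A:psh}(i).

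\smallskip
\emph{Small $t$ are not in $I_+$.} For small $t>0$, equation \eqref{alpha} gives
\[
F\w dd^ce^{t\varphi}=te^{t\varphi}\big(-F^2+tF\w\alpha\w J\alpha\big)<0
\]
everywhere. Suppose that $v\ge0$ is a non-zero psh function of weight $t$. The upper semicontinuous function $e^{-t\varphi}v$ attains a maximum $c>0$ on $S$, so $ce^{t\varphi}$ touches $v$ from above at some point. The sub-mean value inequality on small discs gives $dd^ce^{t\varphi}\ge0$ at that point, a contradiction.

\smallskip
\emph{Large $t$ are not in $I_-$.} Suppose that $v_n\le0$ are non-zero psh functions of weights $t_n\to\infty$. Normalize them by $\int_U|v_n|F^2=1$, where $U\Subset\tilde S$ is a fixed ball. By Theorem~\ref{A:psh}(iii), a subsequence converges in $L^1_{\rm loc}(\tilde S)$. This is impossible, because $\int_{\gamma U}|v_n|F^2=e^{t_na(\gamma)}\to\infty$ when $a(\gamma)>0$.

\smallskip
The interval $(0,\infty)$ is thus the union of the two proper closed subsets $I_+$ and $I_-$. By connectedness they share a point $t_0$. Take non-zero psh functions $v_+\ge0$ and $v_-\le0$ of weight $t_0$. The maximum principle gives $v_-<0$. Then $v_+$ and $-1/v_-$ are finite, non-negative and upper semicontinuous, and so is their product. The product has weight $0$, so it attains a maximum $c$. We have $c>0$, since $v_-$ is finite almost everywhere. The psh function $v_++cv_-$ is non-positive and has a zero, so it vanishes identically. Therefore $u=-v_-=v_+/c$ is positive and pluriharmonic.

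Finally, if $v$ is any psh function of weight $t_0$, then $v/u$ attains a maximum $c'$ on $S$. The psh function $v-c'u$ is non-positive and has a zero, so $v=c'u$.
\end{proof}

There is no reason for $t_0$ to be generic in the sense of \eqref{chi0}, so this weight needs its own vanishing result.

\begin{prop}\label{p:vanishing}
If there is a positive pluriharmonic function $u$ of weight $t>0$, then $H^1(S,\cL_t)=0$.
\end{prop}

\begin{proof}
Put $\cL=\cL_t$. We know that $h^0(S,\cL)=0$ and $\chi(\cL)=0$, so Serre duality gives $h^1(S,\cL)=h^0(S,\cK\otimes\cL^{-1})$. Assume for contradiction that $\cK\otimes\cL^{-1}$ has a non-zero holomorphic section $\sigma$.

We may suppose that $S$ is minimal. Indeed, contracting a $(-1)$-curve does not change $\pi_1(S)$, so the bundles $\cL_s$ descend. By Hartogs' theorem $\sigma$ and $\partial u$ descend, and hence so does $u$. Sections pull back injectively, so the statements on $H^0$ in Lemma~\ref{l:generic} remain true. So do their consequences: the statement on $H^2$, \eqref{chi} and \eqref{chi0}. Equation \eqref{alpha} is not used in the rest of this proof.

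\vspace{0.2cm}\noindent
{\bf Step 1.} \emph{Every effective divisor $D\ne0$ satisfies $D^2+\cK\cdot D<0$.}

The form $\theta=d\log u$ descends to $S$, and $dd^cu=0$ reads $\theta\w J\theta=-dJ\theta$. By Stokes' theorem, this semipositive form has integral zero on the normalization of any curve in $S$, so $\theta$ pulls back to zero there. Hence $u$ is locally constant on the preimage of the support of $D$. For every real $s$, the locally constant function $u^{s/t}$ on this preimage defines a non-zero section of $\cL_s|_D$, whether or not $D$ is reduced. For $s>0$ we have $H^0(S,\cL_s)=0$, so the sequence
\[
0\to\cL_s(-D)\to\cL_s\to\cL_s|_D\to0
\]
shows that $H^1(S,\cL_s(-D))\ne0$. Taking $s>0$ generic in \eqref{chi}, we obtain $\frac12(D^2+\cK\cdot D)=\chi(\cO_S(-D))<0$.

\vspace{0.2cm}\noindent
{\bf Step 2.} \emph{We have $\cK\cong\cL$, the form $\partial u$ has no zeros, and $H^0(S,\cL^k)=0$ for all integers $k\neq0$.}

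For an irreducible curve $C$, the inequality $\chi(\cO_S(C))\le0$ says that $C^2\le\cK\cdot C$. If $\cK\cdot C<0$, the adjunction formula therefore makes $C$ a $(-1)$-curve. By minimality, $\cK\cdot C\ge0$ for all $C$. As in \cite[Lemma~2.13]{AD1}, we apply this to the divisor $D$ of $\sigma$. It is numerically equivalent to $\cK$, so $D^2+\cK\cdot D=2\cK\cdot D\ge0$, and $D=0$ by Step~1. Thus $\cK\cong\cL$. In particular $c_1(S)=0$, and Noether's formula gives $c_2(S)=12\chi(\cO_S)=0$.

Since $u$ is not constant, $\partial u$ is a non-zero holomorphic section of $\Omega^1_S\otimes\cL$. Let $E\ge0$ be the divisorial part of its zero scheme. The induced section of $\Omega^1_S\otimes\cL(-E)$ has isolated zeros. Their number, counted with multiplicity, is
\[
c_2\big(\Omega^1_S\otimes\cL(-E)\big)=c_2(S)-\cK\cdot E+E^2=E^2.
\]
So $E^2+\cK\cdot E=E^2\ge0$. Step~1 gives $E=0$, and then there are no isolated zeros either.

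Lastly, a non-zero section of $\cL^k$ has a numerically trivial divisor, so by Step~1 it vanishes nowhere. Then both $\cL^k$ and $\cL^{-k}$ have non-zero sections, and $k=0$ by Lemma~\ref{l:generic}.

\vspace{0.2cm}\noindent
{\bf Step 3.} \emph{The contradiction.}

As $\partial u$ has no zeros, there is an exact sequence
\[
0\longrightarrow\cL^{-3}\xrightarrow{\ \partial u\ }\Omega^1_S\otimes\cL^{-2}\xrightarrow{\ \partial u\w\ }\cK\otimes\cL^{-1}\longrightarrow0.
\]
(Sequences of this kind go back to Inoue \cite{inoue}.) By Step~2, $h^0(S,\cL^{-3})=0$ and $h^2(S,\cL^{-3})=h^0(S,\cL^4)=0$. Since $\chi(\cL^{-3})=0$, also $H^1(S,\cL^{-3})=0$. Hence $\sigma=\partial u\w\psi$ for a holomorphic $1$-form $\psi$ of weight $-2t$. This form is closed, because $d\psi$ lies in $H^0(S,\cK\otimes\cL^{-2})\cong H^0(S,\cL^{-1})=0$. The $3$-form $u^3d^cu\w i\psi\w\bar\psi$ has weight $0$, and Stokes' theorem gives
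\[
0=\int_Sd\big(u^3d^cu\w i\psi\w\bar\psi\big)=3\int_Su^2du\w d^cu\w i\psi\w\bar\psi=6\int_Su^2\sigma\w\bar\sigma.
\]
The last integral is positive, which is the desired contradiction.
\end{proof}

\noindent
{\bf Proof of Theorems~\ref{thm:ray} and~\ref{thm:lcs}.}
Suppose that no $t\alpha$ with $t>0$ is the Lee form of a taming form. By \eqref{chi0} and Lemma~\ref{l:duality}, there is a non-zero psh function of weight $t$ for generic $t>0$. Proposition~\ref{p:transition} provides a positive pluriharmonic function of some weight $t_0>0$, and shows that all psh functions of that weight are pluriharmonic. By Proposition~\ref{p:vanishing}, $H^1(S,\cL_{t_0})=0$. So Lemma~\ref{l:duality} applies at $t_0$ and gives a psh function of weight $t_0$ which is not pluriharmonic. This contradiction proves Theorem~\ref{thm:ray}. Theorem~\ref{thm:lcs} follows by Lemma~\ref{l:alpha}. \hfill$\Box$

\section{Examples}\label{s:examples}

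The following examples are not needed for the proof. They show that the two special situations it allows for both occur.

\subsection{Hopf surfaces}
Let $S$ be the quotient of $\C^2\setminus\{0\}$ by $z\mapsto2z$, and let $\varphi=-\log|z|$. Then \eqref{alpha} holds for a constant multiple $F$ of $|z|^{-2}dd^c|z|^2$. The form $z_1^kdz_1\w dz_2$ has weight $-k-2$, so $h^1(S,\cL_t)=h^0(S,\cK\otimes\cL_{-t})>0$ for all integers $t\ge2$. This failure of vanishing is why Hopf surfaces are treated separately in \cite{AD1}. It does no harm here, since Proposition~\ref{p:transition} needs only a dense set of weights.

\subsection{Inoue surfaces}
An Inoue surface \cite{inoue} is a quotient of $\{(w,z)\in\C^2:\operatorname{Im}w>0\}$ by a group which multiplies $u=\operatorname{Im}w$ by positive constants. With $\varphi=\log u$, equation \eqref{alpha} holds after a conformal change of any given $F$. We have
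\[
dd^cu^t=t(t-1)u^t\,\alpha\w J\alpha.
\]
Pairing this with a closed taming form of weight $-t$, where $t>0$, shows that $t=1$, as observed in \cite{AD2}. So here the transition weight is the only one that works, and generic vanishing alone could not prove Theorem~\ref{thm:ray}.

\appendix
\section{Classical results used in the proof}\label{a:tools}

Besides Serre duality, the Riemann--Roch, Noether and adjunction formulae, and the contraction of $(-1)$-curves, all of which can be found in \cite{bpv}, we have used the following facts. By convention, psh functions are not identically $-\infty$.

\begin{thm}[see {\cite[\S\S3.2, 4.1]{hormander}}]\label{A:psh}
On a connected complex manifold:
\begin{enumerate}
\item[\rm(i)] a real distribution $v$ with $dd^cv\ge0$ is represented by a unique psh function, whose value at a point is the limit of its averages over small coordinate balls;
\item[\rm(ii)] a psh function which attains its supremum is constant;
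\item[\rm(iii)] a sequence of non-positive psh functions either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$.
\end{enumerate}
\end{thm}

\begin{thm}[see {\cite[Ch.~I]{bpv}} and \cite{demailly}]\label{A:coh}
Let $X$ be a compact complex manifold.
\begin{enumerate}
\item[\rm(i)] \textup{(Grauert.)} Given a holomorphic line bundle on $X\times\C$, the set of $s$ for which its restriction to $X\times\{s\}$ has a non-zero holomorphic section is a closed analytic subset of $\C$.
\item[\rm(ii)] \textup{(De Rham, Dolbeault, Poincar\'e.)} The de Rham and Dolbeault cohomology of a flat line bundle $L$ on $X$ can be computed with currents. An $L$-valued current which annihilates all closed smooth $L^*$-valued forms of complementary degree is exact.
\end{enumerate}
\end{thm}

The last fact is also classical. We recall the usual covering argument, to make clear that it involves no structure theory of class VII surfaces.

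\begin{lem}\label{A:chi}
A compact complex surface $S$ with $b_1(S)$ odd has $\chi(\cO_S)\ge0$.
\end{lem}

\begin{proof}
We use three basic facts from \cite[Ch.~IV--VI]{bpv}. Every compact complex surface has $h^{1,0}\ge h^{0,1}-1$, and hence $h^{1,0}\ge-\chi(\cO)$. A surface with a non-constant meromorphic function is projective or elliptic. An elliptic surface has $\chi(\cO)\ge0$.

Suppose that $\chi(\cO_S)<0$. Since $b_1(S)>0$, there is a connected unramified triple cover $S'\to S$, and $\chi(\cO_{S'})=3\chi(\cO_S)\le-3$. So $S'$ has three holomorphic $1$-forms which are independent over $\C$. They are dependent over the field of meromorphic functions, because $\Omega^1_{S'}$ has rank two. Thus $S'$ has a non-constant meromorphic function. It is not elliptic, so it is projective. Pushing forward a K\"ahler form makes $S$ K\"ahler, which contradicts the parity of $b_1(S)$.
\end{proof}

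\end{document}
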